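\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm}

\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\topp}[1]{\lceil{#1}\rceil}
\newcommand{\bott}[1]{\lfloor{#1}\rfloor}
\newcommand{\dd}{{\cal D}}
\newcommand{\kk}{{\cal K}}
\newcommand{\F}{{\bf F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short proof that diagram groups are totally orderable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Guba and Sapir that every
diagram group has a total order invariant under multiplication on both
sides. We label each cell of a diagram by an interval of the real line and
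expand the resulting word in a ring where the product of two letters is zero
unless they are distinct and their intervals meet. The longest monomials in
the expansion of a shortest representative cannot cancel. This embeds the
diagram group into a group with an explicit lexicographic order. The proof
uses only the definition of diagram groups.
\end{abstract}

\tableofcontents

\section{Introduction}

A group is {\em totally orderable\/} (or {\em bi-orderable\/}) if it admits a
total order such that $a<b$ implies both $ca<cb$ and $ac<bc$. We call such an
order {\em two-sided\/}. If only the first implication is required, the group
is {\em left-orderable\/}.

Guba and Sapir asked in \cite[Problem 17.6]{GuSa97} whether diagram groups are
totally orderable, and proved in \cite[Theorem 6.1]{GuSa06b} that they are.
Their proof reduces the question to one universal diagram group, constructed
in \cite{GuSa06a}. Using diagram products and universal $2$-covers, they
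identify that group with a semi-direct product of a partially commutative
group and R.\,Thompson's group $F$. They then order the partially commutative
factor by means of basic commutators, relying on \cite{DuKr92}. Wiest
\cite{Wi03} independently proved left-orderability, by an embedding into a
braid group on infinitely many strings. Genevois \cite[Theorem 4.46]{Ge22}
uses quasi-median geometry to present a diagram group as an extension of a
subgroup of a partially commutative group by a subgroup of $F$. He deduces
local indicability, and hence left-orderability.

The purpose of this paper is to prove the two-sided theorem directly, for all
directed $2$-complexes. We need no universal group, diagram products or
$2$-covers, and no results about $F$ or partially commutative groups. We do
not even use the uniqueness of reduced diagrams. On the other hand, we do not
recover the structure of the universal group, which is a separate result of
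\cite{GuSa06b}.

Several of the ideas are borrowed. Transition functions come from
\cite{GuSa97,GuSa06b}. So does the overall plan: in \cite{GuSa06b},
generators attached to intervals commute when the intervals are disjoint, and
piecewise linear maps permute them preserving an order. Reading a path in a
square complex as a partially commutative word is a device of Crisp and Wiest
\cite{CrWi04} and of Haglund and Wise \cite{HaWi08}; it was applied to Squier
complexes in \cite{Ge18}. The substitution $x\mapsto1+x$ is due to Magnus
\cite{Ma35}, and comparing least monomials is the classical way to order a
free group (see \cite[Chapter 3]{ClRo16}). For the partially commutative
versions, see \cite{Dr83,DuKr92,DuTh92,Wa15}. The order on piecewise linear
maps is also classical \cite{Ch52,BrSq85}.

Two changes make the proof short. First, we label the cells of the given
complex directly, and a label records only a $2$-cell and an interval.
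Second, we make letters with disjoint intervals commute by declaring both of
their products to be {\em zero\/}. The resulting ring has a basis of ordinary
words, so it is ordered as easily as a free ring. This loses no information,
by an argument with longest chains (Theorem \ref{embed}) similar in spirit to
the use of levels in the normal form of Cartier and Foata \cite{CaFo69}.
\vspace{1ex}

Let us recall the definitions from \cite[Section 2]{GuSa06a}. A {\em directed
$2$-complex\/} $\kk$ is a directed graph together with a set $\F$ of
{\em $2$-cells\/}. Directed paths of the graph are called {\em $1$-paths\/},
and $|p|$ is the length of $p$. Each $f\in\F$ has a top $\topp{f}$ and a
bottom $\bott{f}$, which are nonempty $1$-paths with the same initial vertex
and the same terminal vertex. There is a fixed-point-free involution
$f\mapsto f^{-1}$ of $\F$ that exchanges top and bottom. We choose a set
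$\F^+$ containing one cell from each pair $\{f,f^{-1}\}$. The sets of
vertices, edges and cells may have any cardinality.

An {\em atomic $2$-path\/} is a triple $(p,f,q)$ such that $p\topp{f}q$ is a
$1$-path. Its top is $p\topp{f}q$, its bottom is $p\bott{f}q$, and its inverse
is $(p,f^{-1},q)$. A {\em $2$-path\/} of length $n\ge0$ is a sequence
$\delta_1\circ\cdots\circ\delta_n$ of atomic $2$-paths in which the bottom of
each factor is the top of the next. (There is one $2$-path of length $0$ at
each $1$-path.) {\em Homotopy\/} is the equivalence relation generated by two
moves on consecutive factors. A {\em cancellation\/} deletes
$(p,f,q)\circ(p,f^{-1},q)$. A {\em swap\/} replaces either side of
\be{swap}
(p,f,q\topp{g}r)\circ(p\bott{f}q,g,r)\ \longleftrightarrow\
(p\topp{f}q,g,r)\circ(p,f,q\bott{g}r)
\ee
by the other. The {\em diagram group\/} $\dd(\kk,w)$ consists of the homotopy
classes of $2$-paths from the $1$-path $w$ to itself, with the operation
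$\circ$. Equivalently, it is the fundamental group of the Squier complex of
$\kk$ at $w$. Complexes with one vertex give the diagram groups of semigroup
presentations. We fix $\kk$ and $w$ from now on.

\section{Transition functions and labels}
\label{labels}

Let $P$ be the group of increasing piecewise linear homeomorphisms of $\rr$
that have finitely many breakpoints and are the identity near $-\infty$.
Functions act on the left.

We lay out every $1$-path along $\rr$, starting at $0$, with edges of unit
length. For an atomic $2$-path $\delta=(p,f,q)$, let
$$
I(\delta)=(\,|p|,\ |p|+|\topp{f}|\,)
$$
be the open interval occupied by $\topp{f}$ in the top of $\delta$. Then
$I(\delta^{-1})$ is the interval occupied by $\bott{f}$ in the bottom of
$\delta$. Let $T_\delta\in P$ be the map that is the identity to the left of
$|p|$, takes $I(\delta^{-1})$ affinely onto $I(\delta)$, and has slope $1$ to
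the right of $I(\delta^{-1})$. Clearly $T_{\delta^{-1}}=T_\delta^{-1}$. The
{\em transition function\/} of a $2$-path
$\delta=\delta_1\circ\cdots\circ\delta_n$ is
$T_\delta=T_{\delta_1}\cdots T_{\delta_n}$. It carries positions on the bottom
of $\delta$ to positions on the top.

A {\em letter\/} is a pair $(f,I)$, where $f\in\F^+$ and $I\subset\rr$ is a
nonempty bounded open interval. The group $P$ acts on the set $X$ of letters
by $T(f,I)=(f,T(I))$. Two letters are {\em linked\/} if they are distinct and
their intervals intersect. This relation is symmetric and is preserved by $P$.

Let $\delta=\delta_1\circ\cdots\circ\delta_n$, where
$\delta_i=(p_i,f_i^{\ve_i},q_i)$, $f_i\in\F^+$, $\ve_i=\pm1$. We carry the
interval of each factor to the top of $\delta$, putting
$$
I_i=T_{\delta_1}\cdots T_{\delta_{i-1}}(I(\delta_i)),\qquad x_i=(f_i,I_i).
$$
The {\em label\/} of $\delta$ is the formal word
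$W(\delta)=x_1^{\ve_1}\cdots x_n^{\ve_n}$. With $P$ acting on words letter by
letter, we have
\be{prod}
T_{\delta\circ\delta'}=T_\delta T_{\delta'},\qquad
W(\delta\circ\delta')=W(\delta)\cdot T_\delta(W(\delta')).
\ee

\begin{lm}
\label{moves}
$1$. Swaps and cancellations do not change $T_\delta$. In $W(\delta)$, a swap
interchanges two adjacent symbols $x_i^{\ve_i}$, $x_{i+1}^{\ve_{i+1}}$ with
disjoint intervals, and a cancellation deletes a subword $x^{\ve}x^{-\ve}$.
The rest of the label is unchanged.

$2$. Conversely, if $I_i\cap I_{i+1}=\emptyset$, then a swap applies to
$\delta_i\circ\delta_{i+1}$. If $x_i=x_{i+1}$ and $\ve_i\ne\ve_{i+1}$, then a
cancellation applies to it.
\end{lm}

\proof
By (\ref{prod}), and since $P$ preserves equality and disjointness of
intervals, it suffices to treat $\delta=\delta_1\circ\delta_2$. In this case
$$
I_1=T_{\delta_1}(I(\delta_1^{-1})),\qquad I_2=T_{\delta_1}(I(\delta_2)).
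$$
In the $1$-path between the two factors, $I(\delta_1^{-1})$ is the position of
the subpath produced by $\delta_1$, and $I(\delta_2)$ is the position of the
subpath replaced by $\delta_2$. Hence $I_1\cap I_2=\emptyset$ if and only if
these subpaths do not overlap, that is, if and only if $\delta$ is one of the
sides of (\ref{swap}). Likewise $I_1=I_2$ if and only if the two subpaths
occupy the same position. So the conditions $x_1=x_2$, $\ve_1\ne\ve_2$ hold if
and only if $\delta_2=\delta_1^{-1}$, and then $T_\delta=1$. This proves part
2 and the claims about cancellations.

The two sides of (\ref{swap}) have the same transition function: it maps the
five segments of $p\bott{f}q\bott{g}r$ affinely onto the corresponding
segments of $p\topp{f}q\topp{g}r$ and has slope $1$ elsewhere. On either side,
the factors with cells $f$ and $g$ receive the intervals occupied by
$\topp{f}$ and $\topp{g}$ in $p\topp{f}q\topp{g}r$. So the two labels consist
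of the same two symbols in opposite orders.
\endproof

\begin{lm}
\label{between}
Let $\delta$ have the least length in its homotopy class, and let
$W(\delta)=x_1^{\ve_1}\cdots x_n^{\ve_n}$. If $i<j$, $x_i=x_j$ and
$\ve_i\ne\ve_j$, then some $x_l$ with $i<l<j$ is linked to $x_i$.
\end{lm}

\proof
Otherwise take a counterexample $(i,j)$ with $j-i$ least. If $x_l=x_i$ for
some $i<l<j$, then $(i,l)$ or $(l,j)$ is a closer counterexample. So each
$x_l$ with $i<l<j$ is neither equal nor linked to $x_i$, which means that
$I_l\cap I_i=\emptyset$. By Lemma \ref{moves}, we can move $x_i^{\ve_i}$ next
to $x_j^{\ve_j}$ by swaps and then cancel the two factors. This shortens
$\delta$, a contradiction.
\endproof

\section{The ring of chains}
\label{chains}

A {\em chain\/} is a word $y_1\cdots y_k$ over $X$ ($k\ge0$) in which every
two consecutive letters are linked. Let $R$ be the quotient of the free
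associative ring $\zz\langle X\rangle$ by the relations
$$
xy=0\quad\mbox{whenever $x,y\in X$ are not linked.}
$$
The ideal of relations is spanned by the words that are not chains, so the
chains form a $\zz$-basis of $R$. Since no letter is linked to itself, we have
$(1+x)(1-x)=1$. If $x$ and $y$ have disjoint intervals, then $xy=yx=0$, so
$1\pm x$ and $1\pm y$ commute.

Let $U$ be the group of invertible elements of $R$ with constant term $1$. The
action of $P$ on letters extends to an action on $R$ by ring automorphisms.
Thus we can form the semi-direct product $U\rtimes P$, with multiplication
$$
(u,S)(v,T)=(u\,S(v),\,ST).
$$
For a $2$-path $\delta$ with label $x_1^{\ve_1}\cdots x_n^{\ve_n}$, put
$$
\mu(\delta)=(1+\ve_1x_1)\cdots(1+\ve_nx_n)\in U.
$$

\begin{thm}
\label{embed}
The map $\delta\mapsto(\mu(\delta),T_\delta)$ induces an injective
homomorphism from $\dd(\kk,w)$ to $U\rtimes P$.
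\end{thm}

\proof
By part 1 of Lemma \ref{moves} and the relations just noted, $\mu(\delta)$ and
$T_\delta$ depend only on the homotopy class of $\delta$. By (\ref{prod}), the
induced map is a homomorphism.

Let $\delta$ be a shortest representative of a nontrivial element, and let
$x_1^{\ve_1}\cdots x_n^{\ve_n}$ be its label, so $n\ge1$. We show that
$\mu(\delta)\ne1$. Call a sequence $i_1<\cdots<i_k$ {\em admissible\/} if
$x_{i_1}\cdots x_{i_k}$ is a chain. Then
$$
\mu(\delta)=\sum\ve_{i_1}\cdots\ve_{i_k}\,x_{i_1}\cdots x_{i_k},
$$
where the sum is over all admissible sequences, including the empty one.

Choose an admissible sequence $i_1<\cdots<i_k$ of the greatest length; then
$k\ge1$. Let $j_1<\cdots<j_k$ be any sequence that spells the same chain. We
claim that $\ve_{i_s}=\ve_{j_s}$ for every $s$. If this fails for some $s$,
then $i_s\ne j_s$, and by symmetry we may assume $i_s<j_s$. Lemma
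\ref{between} gives an index $l$ between them such that $x_l$ is linked to
$x_{i_s}=x_{j_s}$. But then
$$
i_1<\cdots<i_s<l<j_s<\cdots<j_k
$$
is an admissible sequence of length $k+2$, which is impossible.

Thus all occurrences of the nonempty chain $x_{i_1}\cdots x_{i_k}$ in the sum
have the same sign. Its coefficient is nonzero, and so $\mu(\delta)\ne1$.
\endproof

\section{Orderability}
\label{order}

It remains to order $U\rtimes P$.

\begin{lm}
\label{factors}
$1$. The group $U$ has a two-sided order preserved by $P$.

$2$. The group $P$ has a two-sided order.
\end{lm}

\proof
1. Fix a total order on $\F^+$. Order the letters $(f,(a,b))$
lexicographically as triples $(a,b,f)$. Order the chains by length, and chains
of equal length lexicographically. Since the elements of $P$ are increasing
functions, they preserve both orders.

The {\em first term\/} of a nonzero $r\in R$ is the term with the least chain
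among the finitely many that occur in $r$. Call $r$ {\em positive\/} if this
term has a positive coefficient. Exactly one of $r$, $-r$ is positive, and a
sum of positive elements is positive. So we get a total order on $U$ by
letting $u<v$ when $v-u$ is positive. The action of $P$ preserves positivity,
and hence this order. Multiplying $v-u$ on either side by an element of $U$
only adds terms whose chains are longer than that of the first term. So the
first term does not change, and the order is two-sided.

2. Let $S<T$ if, for some $c\in\rr$, we have $S=T$ on $(-\infty,c\,]$ and
$S(t)<T(t)$ for all $t>c$ close enough to $c$. Two distinct elements of $P$
agree on a largest ray $(-\infty,c\,]$, and both are affine just to the right
of $c$. So exactly one of $S<T$, $T<S$ holds. Transitivity follows by taking
the smaller of the two points $c$ involved. The defining condition is
preserved when $S$ and $T$ are composed, on either side, with the same
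increasing homeomorphism.
\endproof

\begin{thm}[Guba and Sapir]
\label{main}
For every directed $2$-complex $\kk$ and every $1$-path $w$ in $\kk$, the
diagram group $\dd(\kk,w)$ is totally orderable.
\end{thm}

\proof
Order $U\rtimes P$ by letting $(u,S)<(v,T)$ if $S<T$, or if $S=T$ and $u<v$.
We check that multiplication by an element $(z,Q)$ preserves this inequality.
If $S<T$, this follows from $QS<QT$ and $SQ<TQ$. If $S=T$ and $u<v$, it
follows from $z\,Q(u)<z\,Q(v)$ and $u\,S(z)<v\,S(z)$. All four inequalities
hold by Lemma \ref{factors}. So the order is two-sided, and by Theorem
\ref{embed} it induces a two-sided order on $\dd(\kk,w)$.
\endproof

The sign of an element can be read from any $2$-path $\delta$ representing it.
We compare $T_\delta$ with the identity and, if they are equal, look at the
first term of $\mu(\delta)-1$. Here is the computation for an element that,
by \cite[Example 4.1]{GuSa06b}, is not detected by any choice of transition
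functions.

\begin{ex}
{\rm
Let $\kk$ have one vertex, one edge $e$, and one positive cell $f$ with
$\topp{f}=\bott{f}=e^2$. In $\dd(\kk,e^5)$, take $B=(1,f,e^3)$ and
$$
A=(e,f,e^2)\circ(e^2,f^{-1},e)\circ(e^3,f,1)\circ(e^2,f,e)\circ(e,f^{-1},e^2).
$$
All our transition functions are trivial here. Let $c<a<d<b$ be the letters
with intervals $(0,2)$, $(1,3)$, $(2,4)$, $(3,5)$, respectively. Only
neighbours in this list are linked. We have $W(A)=ad^{-1}bda^{-1}$ and
$W(B)=c$, so
$$
\mu(A)=1+(1-d-ad)\,b\,(1+d-da),\qquad\mu(B)=1+c.
$$
It follows that
$$
\mu(A^{-1}B^{-1}AB)=1+cadb-bdac+(\mbox{terms with longer chains}).
$$
Since $cadb<bdac$, the commutator $A^{-1}B^{-1}AB$ is greater than $1$.
}
\end{ex}

\begin{thebibliography}{99}

\bibitem{BrSq85}
M.\,G.\,Brin and C.\,C.\,Squier. Groups of piecewise linear homeomorphisms of
the real line. {\it Invent. Math.} 79 (1985), 485--498.

\bibitem{CaFo69}
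P.\,Cartier and D.\,Foata. {\it Probl\`emes combinatoires de commutation et
r\'earrangements\/}. Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Ch52}
C.\,G.\,Chehata. An algebraically simple ordered group. {\it Proc. London
Math. Soc.} (3) 2 (1952), 183--197.

\bibitem{ClRo16}
A.\,Clay and D.\,Rolfsen. {\it Ordered groups and topology\/}. Graduate
Studies in Math. 176, Amer. Math. Soc., 2016.

\bibitem{CrWi04}
J.\,Crisp and B.\,Wiest. Embeddings of graph braid and surface groups in
right-angled Artin groups and braid groups. {\it Algebr. Geom. Topol.} 4
(2004), 439--472.

\bibitem{Dr83}
C.\,Droms. {\it Graph groups\/}. PhD thesis, Syracuse University, 1983.

\bibitem{DuKr92}
G.\,Duchamp and D.\,Krob. The lower central series of the free partially
commutative group. {\it Semigroup Forum\/} 45 (1992), 385--394.

\bibitem{DuTh92}
G.\,Duchamp and J.-Y.\,Thibon. Simple orderings for free partially commutative
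groups. {\it Internat. J. Algebra Comput.} 2 (1992), 351--355.

\bibitem{Ge18}
A.\,Genevois. Hyperplanes of Squier's cube complexes. {\it Algebr. Geom.
Topol.} 18 (2018); arXiv:1507.01667.

\bibitem{Ge22}
A.\,Genevois. An introduction to diagram groups. arXiv:2211.12068.

\bibitem{GuSa97}
V.\,S.\,Guba and M.\,V.\,Sapir. Diagram groups. {\it Mem. Amer. Math. Soc.}
130 (1997), no.~620.

\bibitem{GuSa06a}
V.\,S.\,Guba and M.\,V.\,Sapir. Diagram groups and directed $2$-complexes:
homotopy and homology. {\it J. Pure Appl. Algebra\/} 205 (2006), 1--47;
arXiv:math/0301225.

\bibitem{GuSa06b}
V.\,S.\,Guba and M.\,V.\,Sapir. Diagram groups are totally orderable.
{\it J. Pure Appl. Algebra\/} 205 (2006), 48--73; arXiv:math/0305153.
Statement numbers refer to the arXiv version.

\bibitem{HaWi08}
F.\,Haglund and D.\,T.\,Wise. Special cube complexes. {\it Geom. Funct. Anal.}
17 (2008), 1551--1620.

\bibitem{Ma35}
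W.\,Magnus. Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring.
{\it Math. Ann.} 111 (1935), 259--280.

\bibitem{Wa15}
R.\,D.\,Wade. The lower central series of a right-angled Artin group.
{\it Enseign. Math.} 61 (2015), 343--371.

\bibitem{Wi03}
B.\,Wiest. Diagram groups, braid groups, and orderability. {\it J. Knot Theory
Ramifications\/} 12 (2003), 321--332.

\end{thebibliography}

\end{document}
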